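\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vol}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Finite-Amplitude Limits of Cellular Directional Crystal Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give explicit conditions under which the planar front, with its
exponential solute profile, is the only steady periodic front in the
two-dimensional one-sided model of directional growth. The amplitude, slope
and wavelength of the front are arbitrary. For segregation coefficient
$K\le1/2$ we prove that the absolute stability velocity of linear theory is
the exact upper limit for steady cells. For every $K<1$ no cell exists above
$8/7$ of that velocity. We also prove that cells need constitutional
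supercooling when $K\ge2/3$, and that they can exist without it when $K$ is
small.
\end{abstract}

\section{Introduction}

A crystal pulled from an impure melt is chemically uniform only if its growth
front stays flat. A cellular front leaves channels of solute in the solid, so
a basic question in crystal growth is to know when cells are impossible.
Costa, Coura and Mesquita \cite{costa} studied this by molecular dynamics of a
two-dimensional Lennard-Jones mixture. For one set of parameters they found a
flat front whose solute profile follows the diffusion equation, and they
obtained cells by adding a size misfit. Celestini and Debierre
\cite{celestini} also recovered the flat profile, over a range of velocities.

Continuum theory offers two classical criteria. Below a velocity $V_c$ the melt
ahead of a flat front is not constitutionally supercooled \cite{tiller}. Above
the absolute stability velocity $V_a$ capillarity damps all infinitesimal
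perturbations \cite{ms}. Neither criterion excludes cells of finite amplitude.
Indeed the bifurcation can be subcritical, so that cells exist where the flat
front is linearly stable \cite{ws,ccr}. Such cells have been followed
numerically \cite{ub} and described by long-wave equations, both for small
segregation coefficient \cite{siv,hnr,rd} and near $V_a$ \cite{bd,kad}. These
methods reach particular branches or asymptotic regimes. Recent predictions of
$V_a$ still rest on linear analysis and simulation \cite{rodgers}.

In this work we bound the region in which any steady cell can exist, using the
unreduced free boundary problem. We know of no earlier uniqueness theorem for
this problem. The main result is Theorem~\ref{t1}, and Theorem~\ref{t3} shows
where it is sharp.

\section{Model}

We use the standard one-sided model with a frozen temperature gradient $G>0$
\cite{langer}. It extends to curved fronts the diffusion problem used in
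\cite{costa}. The sample is pulled at velocity $V$, and the fluid occupies
$z>h(x)$, where $h$ is $C^2$ and has an arbitrary period $L$. We write
$h'=\tan\theta$. The normal into the fluid is $n=(-\sin\theta,\cos\theta)$ and
the curvature is $\kappa=-(\sin\theta)'$. The steady solute concentration $c$
is $L$-periodic, $C^1$ up to the interface, tends uniformly to $c_0$ as
$z\to\infty$, and obeys
\begin{subequations}\label{model}
\begin{align}
&D\nabla^2c+Vc_z=0 &&\text{for } z>h,\\
&(1-K)Vc\cos\theta=-D\,\partial_nc &&\text{at } z=h,\\
&c=c_0/K-(Gh+\Gamma\kappa)/m &&\text{at } z=h.
\end{align}
\end{subequations}
Here $D$ is the diffusion coefficient, $K\in(0,1)$ the segregation
coefficient, $m>0$ the magnitude of the liquidus slope and $\Gamma\ge0$ the
Gibbs--Thomson coefficient. The planar solution is
\begin{equation}\label{planar}
h=0,\qquad c=c_0\Big[1+\frac{1-K}{K}\,e^{-Vz/D}\Big].
\end{equation}
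We call any solution with non-constant $h$ a \emph{cell}.

From now on lengths are measured in units of $D/V$. With
$\Delta T=mc_0(1-K)/K$, $V_c=GD/\Delta T$ and $V_a=D\Delta T/(K\Gamma)$, the
control parameters are
\[
g=\frac{V_c}{V},\qquad \gamma=\frac{\Gamma V}{D\Delta T},\qquad
\text{so that}\quad K\gamma=\frac{V}{V_a}.
\]
Put $u=K(c-c_0)/[(1-K)c_0]$ and $w=e^zu$, and let $\mu(x)=1-u(x,h(x))$. Then
(\ref{model}) becomes
\begin{subequations}
\begin{align}
&\nabla\cdot(e^{-z}\nabla w)=0 &&\text{for } z>h,\label{bulk}\\
&\partial_nw=-K\mu e^h\cos\theta,\quad w=(1-\mu)e^h &&\text{at } z=h,
\label{robin}\\
&\mu=gh+\gamma\kappa. \label{gt}
\end{align}
\end{subequations}
Above the highest point of the interface, the Fourier mode of $w$ with wave
number $q$ is proportional to $e^{(1-Q)z}$, where
$Q=\frac12+(\frac14+q^2)^{1/2}$. Hence the horizontal average of $w$ is
constant there, and $w$ converges to it exponentially, with all derivatives.

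We write $\av{f}=L^{-1}\int_0^Lf\,dx$, with fields evaluated on the interface,
and $\vol{f}=L^{-1}\int_0^L\!\int_h^\infty f\,dz\,dx$. A prime is the total
$x$ derivative along the interface. For any bounded periodic Lipschitz
function $\varphi$, Green's formula gives
\begin{equation}\label{weak}
\vol{e^{-z}\nabla w\cdot\nabla\varphi}=K\av{\mu\varphi}.
\end{equation}
Taking $\varphi=1$ gives $\av\mu=0$, and then $\av h=0$ by (\ref{gt}). Our
argument rests on the three numbers
\[
S=\av{\mu e^h},\qquad I=\av{h(e^h-1)},\qquad J=\av{e^hh'\sin\theta}.
\]
Both $I$ and $J$ are positive for a cell. Multiplying (\ref{gt}) by $e^h$ and
integrating by parts, we get
\begin{equation}\label{balance}
S=gI+\gamma J .
\end{equation}
Taking $\varphi=w$ in (\ref{weak}), we get
\begin{equation}\label{energy}
KS=K\av{e^h\mu^2}+\vol{e^{-z}|\nabla w|^2}.
\end{equation}
If $h$ is constant, then $h=\mu=0$ and (\ref{energy}) forces $w=1$. So every
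solution other than (\ref{planar}) is a cell.

\section{Planar Growth}

Define
\[
\alpha_K=\max\Big\{1,\frac{2}{3K}\Big\},\qquad
\beta_K=\max\Big\{1,\frac{6+2K}{7}\Big\}.
\]

\begin{theorem}\label{t1}
The planar front (\ref{planar}) is the only solution of (\ref{model}), for
every period, whenever
\begin{equation}\label{main}
\frac{g}{\alpha_K}+\frac{K\gamma}{\beta_K}
=\frac{V_c}{\alpha_KV}+\frac{V}{\beta_KV_a}\ \ge\ 1 .
\end{equation}
In particular there is no cell with $V\ge V_a$ if $K\le1/2$, none with
$V\ge\frac87V_a$ for any $K$, and none with $V\le V_c$ if $K\ge2/3$.
\end{theorem}

The proof consists of two upper bounds on $S$.

\begin{lemma}\label{l1}
For a cell, $S<\alpha_KI$.
\end{lemma}

\begin{proof}
Let $v$ be bounded, periodic and Lipschitz, and write $v=(1-\nu)e^h$ on the
interface. Using (\ref{weak}) with $\varphi=w$ and with $\varphi=v$,
\begin{align*}
0&\le\av{e^h(\nu-\mu)^2}+K^{-1}\vol{e^{-z}|\nabla(w-v)|^2}\\
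&=\av{e^h[(\nu-\mu)^2+\mu(1-\mu)-2\mu(1-\nu)]}+K^{-1}\vol{e^{-z}|\nabla v|^2}.
\end{align*}
The square bracket equals $\nu^2-\mu$. We obtain the Dirichlet principle
\begin{equation}\label{dir}
S\le\av{e^h\nu^2}+K^{-1}\vol{e^{-z}|\nabla v|^2}.
\end{equation}
Choose $v=1$ for $z\ge0$ and $v=(1-z)e^z$ for $z<0$. Since $1\le\alpha_K$ and
$K^{-1}\le\frac32\alpha_K$, this gives $S\le\alpha_K\av{\Xi(h)}$, where
\[
\Xi(h)=\begin{cases}(e^h-1)(1-e^{-h}),&h\ge0,\\[2pt]
h^2e^h+\frac32\int_h^0z^2e^z\,dz,&h<0.\end{cases}
\]
It remains to check that $\Xi(h)<h(e^h-1)$ for $h\neq0$. For $h>0$ this is
$1-e^{-h}<h$. For $h=-\eta<0$ the difference $h(e^h-1)-\Xi(h)$ vanishes at
$\eta=0$, and its $\eta$ derivative is $1-e^{-\eta}(1+\eta+\eta^2/2)>0$.
\end{proof}

The second bound is harder. The obvious choice $v=e^{h(x)}$ in (\ref{dir})
gives only $KS\le\av{e^hh'^2}$. This is too weak on steep walls, where the
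integrand of $J$ grows only linearly with the slope. We work instead with the
stream function of the solute flux, and bound its energy from below by a
divergence. This is the idea of a calibration in the calculus of variations
(see, e.g., \cite{abd}).

\begin{lemma}\label{l2}
$KS\le\beta_KJ$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\psi(x,z)=\int_z^\infty u_x(x,\zeta)\,d\zeta$. It is
periodic and is $O(e^{-z})$ at infinity. From $\nabla^2u+u_z=0$,
\[
\psi_x=u_z+u=e^{-z}w_z,\qquad \psi_z=-u_x=-e^{-z}w_x .
\]
On the interface, (\ref{robin}) gives $\psi'=e^{-h}(w_z-h'w_x)=-K\mu$. An
integration by parts then shows that $KS=\av{e^h\psi h'}$. Subtracting
(\ref{energy}) from twice this identity,
\begin{equation}\label{dual}
KS=2\av{e^h\psi h'}-K\av{e^h\mu^2}-\vol{e^z|\nabla\psi|^2}.
\end{equation}

\emph{Step 2.} Define
\[
Y(\psi)=\begin{cases}\sin^2\psi,&|\psi|\le\pi/4,\\ 1/2,&|\psi|>\pi/4,
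\end{cases}\qquad \Lambda(\psi)=\int_0^\psi Y(s)\,ds ,
\]
and write $\dot Y=dY/d\psi$. The Lipschitz vector field
$\mathbf B=e^z(-2\Lambda(\psi),Y(\psi))$ satisfies, almost everywhere,
\[
|\nabla\psi|^2+e^{-z}\nabla\cdot\mathbf B
=(\psi_x-Y)^2+(\psi_z+\tfrac12\dot Y)^2+(Y-Y^2-\tfrac14\dot Y^2).
\]
The last bracket is $0$ for $|\psi|<\pi/4$ and $1/4$ for $|\psi|\ge\pi/4$.
(On the set $|\psi|=\pi/4$ we have $\nabla\psi=0$ almost everywhere, and we put
$\dot Y=0$.) The right side is therefore non-negative. Since $\mathbf B\to0$
at infinity, the divergence theorem gives
\begin{equation}\label{cal1}
\vol{e^z|\nabla\psi|^2}\ge\av{e^h(2\Lambda h'+Y)}.
\end{equation}
On the interface, $K\mu^2\ge2K\mu Y-KY^2=-2[\Lambda(\psi)]'-KY^2$. Hence
\begin{equation}\label{cal2}
K\av{e^h\mu^2}\ge\av{e^h(2\Lambda h'-KY^2)}.
\end{equation}
Inserting (\ref{cal1}) and (\ref{cal2}) in (\ref{dual}),
\[
KS\le\av{e^h(bh'-a)},\qquad a=Y-KY^2,\qquad b=2\psi-4\Lambda .
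\]
We have $b=\sin2\psi$ for $|\psi|\le\pi/4$ and $b=\pm1$ otherwise, so
$b^2=4Y(1-Y)\le1$. The lemma follows if, for $0\le\theta\le\pi/2$,
\begin{equation}\label{point}
\beta_K\sin^2\theta-|b|\sin\theta+a\cos\theta\ge0 .
\end{equation}

\emph{Step 3.} Let $y_0=(\sqrt5-1)/2$, so that $y_0+y_0^2=1$ and
$y_0(2-y_0^2)=1$. For $0\le y\le y_0$ and $\omega=\arcsin y$,
\begin{align}
&\sin^2\theta-y(2-y^2)\sin\theta+y^2\sqrt{1-y^2}\,\cos\theta\notag\\
&\qquad=(\sin\theta-\sin\omega)^2-y^2[1-\cos(\theta-\omega)]\notag\\
&\qquad=2\sin^2\frac{\theta-\omega}{2}\,\big[1+\cos(\theta+\omega)-y^2\big]
\ \ge\ 0,\label{trig}
\end{align}
because $\cos(\theta+\omega)\ge-y$. We apply this together with
$\sqrt{1-y^2}\le1-y^2/2$.

Let $K\le1/2$, so that $\beta_K=1$ and $a\ge Y(1-Y/2)$. Take
$y=\min\{\sqrt Y,y_0\}$. As $Y(1-Y/2)$ is increasing, $a\ge y^2\sqrt{1-y^2}$.
Also $|b|\le y(2-y^2)$: for $y=\sqrt Y$ because $|b|=2y\sqrt{1-y^2}$, and for
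$y=y_0$ because $|b|\le1$. Thus (\ref{trig}) implies (\ref{point}).

At $K=1$ we have $\beta_K=8/7$ and $a=b^2/4$. Take $y\in[0,1/2]$ with
$y(2-y^2)=\frac78|b|$. Then $1-y^2/2\ge7/8$, and
\[
\tfrac78a=\tfrac87y^2(1-y^2/2)^2\ge y^2(1-y^2/2)\ge y^2\sqrt{1-y^2}.
\]
Again (\ref{trig}) implies (\ref{point}). For $1/2\le K\le1$ the left side of
(\ref{point}) is affine in $K$, so the two endpoints suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For a cell, (\ref{balance}) gives $S>0$, and the two lemmas give
$S=gI+\gamma J>(g/\alpha_K+K\gamma/\beta_K)\,S$. This contradicts (\ref{main}).
\end{proof}

The theorem also holds for an anisotropic crystal. Replace $\gamma$ in
(\ref{gt}) by a continuous stiffness $\tilde\gamma(\theta)\ge\gamma$. Then
$\tilde\gamma\kappa=-[\int_0^\theta\tilde\gamma(\phi)\cos\phi\,d\phi]'$, so
$\av h=0$ and $S\ge gI+\gamma J$, which is all the proof needs. Moreover,
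Lemma~\ref{l1} and (\ref{balance}) carry over to doubly periodic isotropic
fronts in three dimensions, with $|\nabla h|=\tan\theta$. There too, cells need
$V>V_c$ when $K\ge2/3$.

The factor $\alpha_K$ grows as $K\to0$. The maximum principle supplies a
complementary bound that does not depend on $K$. We write $f_+=\max\{f,0\}$ and
\[
F_B(h)=1-gh-Be^{-h}.
\]

\begin{theorem}\label{t2}
Suppose a cell exists. If $\gamma=0$, then $g<1$. If $\gamma>0$, then
\begin{equation}\label{nec}
\int_{-\infty}^{\infty}(g\eta-e^\eta)_+\,d\eta<\gamma .
\end{equation}
\end{theorem}

\begin{proof}
The function $w$ is not constant, since otherwise $\mu=0$ and $S=0$. Its limit
at infinity equals its average on a horizontal line, so it attains its maximum
and minimum. By the strong maximum principle and Hopf's lemma \cite{gt}, both
lie on the interface, with $\partial_nw<0$ at the maximum and $\partial_nw>0$
at the minimum. By (\ref{robin}), $\mu>0$ at the maximum and $\mu<0$ at the
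minimum. Hence $0<w<e^{\max h}$.

Let $\gamma=0$ and $g\ge1$. On the interface $w=(1-gh)e^h$, which is $1$ where
$h=0$ and less than $1$ where $h>0$. Since $h$ vanishes somewhere, the maximum
has $\mu=gh\le0$. This is a contradiction.

Let $\gamma>0$. We may assume $g>e$, since otherwise the integral is zero. At
the highest point of the interface $\kappa\ge0$ and $\mu<1$, so $\max h<1/g$.
With $B=e^{1/g}$ it follows that $\gamma\kappa=1-gh-we^{-h}>F_B(h)$ everywhere.

The function $F_1$ is positive exactly on an interval $(h_1,0)$, and $F_B$ is
positive exactly on a smaller interval $(z_1,z_2)$. Taking $v=1$ in
(\ref{dir}) and using $S\ge gI$, we get $\av{(e^h-1)F_1(h)}\ge0$. This
integrand is negative for $h>h_1$, $h\ne0$, so $\min h<h_1$. As $\max h>0$,
some arc of the interface runs from height $z_1$ to height $z_2$, with $x$
increasing, and stays between them. On this arc $\kappa>0$, so $h$ is concave
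and therefore increasing. Since $(\cos\theta)'=\kappa h'$ and
$0<\cos\theta\le1$,
\[
\gamma>\int_{\rm arc}\gamma\kappa h'\,dx\ge\int_{z_1}^{z_2}F_B(h)\,dh .
\]
The substitution $\eta=1/g-h$ gives (\ref{nec}).
\end{proof}

\section{Cellular Instability}

We now construct cells, to see how far these bounds could be improved. Part (i)
below is the classical bifurcation \cite{ms,ws}, and we include a proof for
completeness. Part (ii) uses the reduction to a local equation at small $K$,
an idea taken from long-wave theory \cite{siv,hnr,rd}. Here the slope need not
be small, and the cells solve the full problem.

\begin{theorem}\label{t3}
(i) Fix $K$. For every $\gamma\in(0,1/K)$ a cell exists for some $g>0$. For
every $g\in(0,1)$ a cell exists for some $\gamma>0$.

(ii) If $g\ge1$ and
\begin{equation}\label{suf}
\int_{-\infty}^{\infty}(1+g\eta-e^\eta)_+\,d\eta<\gamma ,
\end{equation}
then a cell exists for all sufficiently small $K>0$.
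\end{theorem}

\begin{proof}
We first eliminate $w$. For a given even $h\in C^{2,1/2}$ and $K\ge0$, seek a
constant $A$ and a function $W$ decaying at infinity such that
\[
\nabla\cdot(e^{-z}\nabla W)=0,\qquad
\partial_nW=(A+KW-e^h)\cos\theta\quad\text{at } z=h .
\]
Then $w=A+KW$ solves (\ref{bulk}) and (\ref{robin}), with $\mu$ equal to
$M(h,L,K)=1-e^{-h}(A+KW)$. Integrating the equation for $W$ over the fluid
gives $\av M=0$.

To solve this linear problem, cut the domain at a height $H>\max h$ and impose
$\partial_z\hat W=(1-Q)\hat W$ there on each Fourier mode. This is an elliptic
problem of index zero. The index is unchanged by adding the unknown $A$ and
the condition that $W$ has zero mean at $z=H$. The homogeneous problem has only
the zero solution. For $K>0$ this follows by testing with $w$. For $K=0$,
integration gives $A=0$, and testing with $W$ gives $W=0$. After mapping the
domain onto a fixed rectangle, Schauder theory shows that $M\in C^{2,1/2}$
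depends smoothly on $(h,L,K)$, including at $K=0$, where
\begin{equation}\label{M0}
M(h,L,0)=1-e^{-h}/\av{e^{-h}} .
\end{equation}
For $K>0$, a cell is obtained from any non-constant solution of
\begin{equation}\label{red}
gh+\gamma\kappa-M(h,L,K)=0 .
\end{equation}

(i) Regard the left side of (\ref{red}) as a map from $C^{2,1/2}$ to
$C^{0,1/2}$, on even functions of zero mean. Its linearization at $h=0$ is
Fredholm of index zero. It multiplies $\cos qx$ by
\[
g+\gamma q^2-\lambda(q),\qquad \lambda(q)=\frac{Q-1}{Q-1+K}.
\]
As a function of $q^2$, $\lambda$ is strictly concave, starts from $0$ with
slope $1/K$, and tends to $1$. Its tangent lines $g+\gamma q^2$ therefore take
every slope in $(0,1/K)$ and every intercept in $(0,1)$. Choose the tangent
with the prescribed $\gamma$, or the prescribed $g$, and let $L=2\pi/q$ at the
point of tangency. The kernel is then spanned by $\cos qx$. The derivative of
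the linearization with respect to the other parameter sends $\cos qx$ to a
non-zero multiple of itself, which is outside the range. These are the
hypotheses of the Crandall--Rabinowitz theorem \cite{cr}, which gives a branch
of non-zero solutions.

(ii) The left side of (\ref{suf}) is $\int(F_1)_+\,dh$. Fix $B<1$ so close to
$1$ that $\int(F_B)_+\,dh<\gamma$. The concave function $F_B$ has two simple
zeros $h_-<0<h_+$. For $p\in(h_-,h_+)$ solve the ordinary differential equation
$\gamma\kappa=F_B(h)$ with $h(0)=p$, $h'(0)=0$. Its first integral is
\[
\gamma(1-\cos\theta)=\int_h^pF_B(\zeta)\,d\zeta\le\int(F_B)_+\,d\zeta<\gamma .
\]
So the slope stays bounded, and $h$ is even and periodic, with some period
$L$. Its minimum $h(L/2)$ lies below $h_-$, so $h''(L/2)>0$. As $p\to h_-$ the
orbit shrinks to a point and $\av h\to h_-$. As $p\to h_+$ it approaches a
homoclinic orbit of the saddle $h_+$, and $\av h\to h_+$. We can thus fix
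$p_1<p_2$ with $\av h<0$ at $p_1$ and $\av h>0$ at $p_2$.

For $p\in[p_1,p_2]$ consider the problem
\begin{equation}\label{aux}
\gamma\kappa-F_B(h)=M(h,L,K)-M(h,L,0),\qquad h(0)=p .
\end{equation}
The unknowns are $L$ and the even profile $h$, as a function of $x/L$. At $K=0$
the orbits above are solutions, and the linearization has index zero. Let
$(\phi,\delta L)$ be in its kernel, with $\phi$ even and $L$-periodic. Then
$\phi-(\delta L/L)\,xh'$ solves the linearized differential equation with zero
initial data, so it vanishes. Its derivative at $L/2$ is
$-\frac12h''(L/2)\,\delta L$, whence $\delta L=0$ and $\phi=0$.

By the implicit function theorem and the compactness of $[p_1,p_2]$, problem
(\ref{aux}) has non-constant solutions depending continuously on $p$ for all
small $K$. Their mean still changes sign between $p_1$ and $p_2$, so $\av h=0$
for some $p$. Averaging (\ref{aux}) for this solution gives $B\av{e^{-h}}=1$.
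By (\ref{M0}), $M(h,L,0)=F_B(h)+gh$, and (\ref{aux}) becomes (\ref{red}).
\end{proof}

Theorems \ref{t1} and \ref{t3}(i) give two exact statements. For $K\le1/2$ and
$\Gamma>0$, steady cells exist for some temperature gradient if and only if
$V<V_a$. For $K\ge2/3$, they exist for some $\Gamma>0$ if and only if $V>V_c$.

The second statement fails at small $K$. Near $g=1$ the integral in
(\ref{suf}) is $\frac23(g-1)^3$ to leading order. For small $\gamma$ and
$K\to0$, cells thus persist at least up to $g\simeq1+(3\gamma/2)^{1/3}$,
although the flat front is not constitutionally supercooled. By
Theorem~\ref{t2} these cells cannot exist without capillarity. The integrals in
(\ref{nec}) and (\ref{suf}) are both asymptotic to $\frac12g\ln^2g$ for large
$g$, so (\ref{nec}) is asymptotically the best bound independent of $K$.

The product $gK\gamma=K\Gamma G/\Delta T^2$ does not depend on $V$. By
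(\ref{main}) and the inequality of the means, there is no cell at any pulling
velocity when
\[
4K\Gamma G\ge\alpha_K\beta_K\,\Delta T^2 .
\]
Steep gradients, such as those of molecular dynamics, thus permit cells only
for a wide enough freezing range. This agrees qualitatively with \cite{costa},
where cells appeared once a size misfit strengthened the segregation. We have
not derived $K$ or $\Gamma$ from the Lennard-Jones parameters.

Our results concern steady fronts that are graphs over the $x$ axis and are in
local equilibrium. They do not cover overhangs, infinitely deep grooves,
attachment kinetics or solute trapping. We have not shown that time-dependent
solutions converge to (\ref{planar}) under condition (\ref{main}), nor decided
the stability of the cells in Theorem~\ref{t3}(ii). It also remains open
whether $\beta_K$ can be replaced by $1$ for $1/2<K<1$.

\end{document}
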